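\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Equifocal Finsler submanifolds and residues]{On equifocal Finsler submanifolds and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The parallel sets of an equifocal submanifold are images of maps of constant rank. Alexandrino, Alves and Javaloyes showed that the regular fibers of an analytic map on a complete analytic Finsler manifold are equifocal, provided that the fibers are connected and the map is a Finsler submersion on some open set. They also showed that if the fibers form a singular foliation, then it is a Finsler one. We give a short proof of their theorem that needs no connection, curvature, transversal Jacobi equation or Morse index. The main point is that the nullity of an endpoint map is the residue of a function whose pole does not move, and is therefore constant.
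\end{abstract}

\maketitle

\section{Introduction}

When a submanifold is pushed along normal geodesics, it may collapse in some directions. Informally, it is equifocal if at each instant the number of collapsing directions is the same at all of its points.

The classical examples are isoparametric submanifolds and principal orbits of isometric actions. More generally, Alexandrino and T\"oben \cite{AT} proved equifocality for the regular leaves of any singular Riemannian foliation. One may also start from a map, without knowing that its singular fibers are submanifolds. Alexandrino \cite{Al} studied analytic transnormal maps with integrable normal distribution in this way, and Mendes and Radeschi \cite{MR} studied the partitions of a round sphere defined by Laplacian algebras of polynomials.

Singular Finsler foliations were introduced by Alexandrino, Alves and Javaloyes \cite{AAJ1}. In \cite{AAJ} the same authors established equifocality for the fibers of analytic maps on Finsler manifolds, with no integrability assumption. The purpose of this article is to prove their theorem by more elementary means.

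All manifolds and maps called analytic are real analytic, and a Finsler metric is analytic if it is so away from the zero section. Completeness is understood in both directions, so the geodesic $\gamma_v$ with initial velocity $v\neq0$ is defined on $\RR$.

Let us fix the terminology. Given a Finsler manifold $(M,F)$ and a map $\pi:M\to B$, we write $\F_\pi$ for the partition of $M$ into fibers of $\pi$. A point is \emph{regular} if $d\pi$ is surjective there. Let $L=\pi^{-1}(c)$, with $c$ a regular value. A vector field $\xi$ along $L$ is \emph{basic} if it is orthogonal to $L$ and $d\pi(\xi)\in T_cB$ is constant. Its \emph{endpoint maps} are
\[
\eta^r_\xi:L\to M,\qquad \eta^r_\xi(x)=\gamma_{\xi_x}(r),\qquad r\in\RR .
\]
Following \cite{AAJ}, we call $L$ \emph{equifocal} if $\pi$ is a Finsler submersion on a saturated neighborhood of $L$, and $d\eta^r_\xi$ has constant rank for every unit basic field $\xi$ and every $r$.

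\begin{theorem}[{\cite[Theorem 1.1]{AAJ}}]\label{main}
Let $(M^{m+k},F)$ be a connected, complete, analytic Finsler manifold, and let $\pi:M\to B^k$ be an analytic map with connected fibers into an analytic manifold. Suppose that $\F_\pi$ restricts to a Finsler foliation on some nonempty open set $U$ of regular points. Then:
\begin{itemize}
\item[(a)] A fiber that contains one regular point consists of regular points, and $\F_\pi$ is a Finsler foliation on the set of all regular points.
\item[(b)] Every regular fiber $L$ is equifocal, and each set $\eta^r_\xi(L)$ lies in a single fiber.
\item[(c)] If $\F_\pi$ is a smooth singular foliation, then it is a singular Finsler foliation.
\end{itemize}
\end{theorem}

\begin{remark}
The only earlier proof known to us is the one in \cite{AAJ}, which adapts \cite{Al}. It first carries Wilking's distributions and transversal Jacobi equation \cite{Wi} over to the Chern connection. Item (a) is then obtained by parallel transport in these distributions, together with the Morse index theorem. Item (b) comes from the local absence of conjugate points for Morse--Sturm systems and the continuity of the index. Item (c) goes through the surjectivity of the endpoint maps and the equidistance of plaques in tubular neighborhoods.

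None of these tools is needed below. Item (a) is the analytic continuation of one first order identity along straight segments in charts, and it does not use completeness. For item (b), we express $\dim\ker(d\eta_\xi^r)_x$ as a residue at $t=r$. In the Riemannian case it is, up to sign, the residue of the mean curvature of the fibers along $\gamma_{\xi_x}(t)$. An explicit formula shows that this integer is continuous in $x$. For item (c), we show that the vectors orthogonal to the leaves are exactly the limits of vectors orthogonal to regular fibers.
\end{remark}

\begin{remark}
Three elementary ideas are taken from \cite{AAJ}, and all are proved again here. They are the connectedness argument that ends the proof of Lemma \ref{regular}, the continuation along geodesics in Lemma \ref{geodesics}, and the transport of a shortest geodesic in Lemma \ref{shortest}; compare Lemmas 4.1, 4.3--4.5 and 4.13 of \cite{AAJ}, respectively. The cotangent approach to Finsler submersions is due to \'Alvarez Paiva and Dur\'an \cite{AD}.
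\end{remark}

Our argument depends on analyticity. It says nothing about the equifocality of merely smooth singular Finsler foliations, a problem raised in \cite{AAJ}.

The plan is the following. Notation and standard facts are collected in \S\ref{sec-prelim}. In \S\ref{sec-residue} we prove a constant rank criterion for analytic families of matrices, and in \S\ref{sec-proof} we prove Theorem \ref{main}. To keep the paper self-contained, \S\ref{sec-appendix} supplies the short proofs of two known lemmas stated in \S\ref{sec-prelim}.

\section{Preliminaries}\label{sec-prelim}

The facts in \S\ref{sec-metrics} and \S\ref{sec-geodesics} are textbook material; see \cite{BCS,Sh}. We put $n=m+k$. In coordinates, both vectors and covectors are written as columns.

\subsection{Finsler metrics}\label{sec-metrics}
A \emph{Finsler metric} is a continuous function $F:TM\to[0,\infty)$, smooth off the zero section and positively homogeneous of degree one, such that the fiberwise Hessian $g_v$ of $\frac12F^2$ is positive definite at every $v\ne0$. The \emph{Legendre transform} $\Leg(v)=g_v(v,\cdot)$ is a diffeomorphism $TM\setminus0\to T^*M\setminus0$. A nonzero vector $v$ is \emph{orthogonal} to a submanifold if $\Leg(v)$ annihilates its tangent space. For unit vectors $v,w$ at the same point, the fundamental inequality reads
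\begin{equation}\label{fundamental}
\Leg(v)(w)\le1,\quad\text{with equality if and only if } w=v.
\end{equation}

The dual norm is $F^*(\lambda)=\max\{\lambda(v):F(v)\le1\}$, and $F^*\circ\Leg=F$. The \emph{Hamiltonian} $H=\frac12(F^*)^2$ is smooth off the zero section and positively homogeneous of degree two. In cotangent coordinates $(y,p)$, the matrix $H_{pp}$ is positive definite. Conversely, a function with these three properties is the Hamiltonian of a unique Finsler metric. The vector $\Leg^{-1}(y,p)$ is $H_p(y,p)$. If $F$ is analytic, then so are $\Leg$ and $H$ off the zero section.

\subsection{Geodesics}\label{sec-geodesics}
A curve $\gamma$ is a geodesic of constant nonzero speed exactly when $\Leg(\dot\gamma)$ solves Hamilton's equations
\[
\dot y=H_p,\qquad \dot p=-H_y .
\]
We denote their flow on $T^*M\setminus 0$ by $\Phi_t$. If $F$ is analytic, then $\Phi_t(\lambda)$ is analytic in $(t,\lambda)$.

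Let $d_F$ be the distance, which need not be symmetric, and let $F$ be complete. If $C$ is closed and nonempty and $z\notin C$, then by the Hopf--Rinow theorem both $d_F(C,z)$ and $d_F(z,C)$ are realized by unit speed geodesics. If $C$ is also a submanifold, the first variation formula shows that a geodesic realizing $d_F(z,C)$ is orthogonal to $C$ at its endpoint.

\subsection{Finsler submersions and foliations}\label{sec-submersions}
Let $\pi:M\to B$ be a smooth map. Take coordinates $(y,p)$ on $T^*M$ and $(b,\beta)$ on $T^*B$, write $\pi=(\pi^1,\dots,\pi^k)$, and set
\[
D=\Big(\frac{\partial\pi^i}{\partial y^j}\Big),\qquad
S_\beta=\Big(\sum_i\beta_i\frac{\partial^2\pi^i}{\partial y^j\partial y^l}\Big),\qquad
\Omega=d\pi^1\wedge\dots\wedge d\pi^k .
\]
Thus $d\pi_y^*\beta=D(y)^T\beta$, and the derivative of this expression with respect to $y$ is the symmetric matrix $S_\beta$. The regular points are those where $\Omega\ne0$. At such a point, a covector $\lambda$ annihilates the tangent space of the fiber if and only if $\lambda\in\im d\pi^*$, that is, if and only if $\lambda\wedge\Omega=0$. Where $D^T\beta\neq0$, the function $h_\beta(y)=H(y,D(y)^T\beta)$ has differential
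\begin{equation}\label{dh}
dh_\beta=H_y(y,D^T\beta)+S_\beta\,H_p(y,D^T\beta).
\end{equation}

A surjective submersion $\pi:(M,F)\to(B,\tilde F)$ is a \emph{Finsler submersion} if each $d\pi_y$ maps the unit ball of $F$ onto the unit ball of $\tilde F$. The image of the former has support function $F^*\circ d\pi_y^*$, so the condition is equivalent to
\begin{equation}\label{submersion}
H(y,D(y)^T\beta)=\tilde H(\pi(y),\beta),
\end{equation}
where a tilde marks the objects associated with $\tilde F$. Differentiating in $\beta$ gives
\begin{equation}\label{derivatives}
DH_p=\tilde H_\beta,\qquad DH_{pp}D^T=\tilde H_{\beta\beta}.
\end{equation}
Conversely, suppose that $\pi$ is a surjective submersion and that $H(d\pi_y^*\beta)$ depends only on $\beta\in T^*B$. Then \eqref{submersion} defines a function $\tilde H$. It is smooth off the zero section because $\pi$ has local sections, and $\tilde H_{\beta\beta}$ is positive definite by \eqref{derivatives}. Hence $\pi$ is a Finsler submersion for some $\tilde F$.

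For a Finsler submersion, a nonzero vector $v$ is orthogonal to its fiber exactly when $\Leg(v)=d\pi^*\beta$ for some $\beta$, and then \eqref{derivatives} gives
\begin{equation}\label{beta}
\beta=\tilde\Leg(d\pi(v)).
\end{equation}
So the basic fields along $\pi^{-1}(c)$ are the fields $\xi_x=\Leg^{-1}(d\pi_x^*\alpha)$ with $\alpha\in T_c^*B\setminus\{0\}$. Every orthogonal vector extends to such a field, and $F(\xi)$ is constant by \eqref{submersion}. We will use the following form of the lifting property \cite[Theorem 3.1]{AD}.

\begin{lemma}\label{lift}
Let $v$ be orthogonal to a fiber of a Finsler submersion $\pi$. For small $|t|$, the geodesic $\gamma_v$ is orthogonal to the fibers, and $\pi\circ\gamma_v$ is the geodesic with initial velocity $d\pi(v)$.
\end{lemma}
\begin{proof}
This is proved in \S\ref{proof-lift}.
\end{proof}

A \emph{Finsler foliation} is a foliation given locally by the fibers of Finsler submersions. A \emph{smooth singular foliation} is a partition into connected immersed submanifolds, the leaves, such that every vector tangent to a leaf extends locally to a smooth vector field tangent to all leaves. It is a \emph{singular Finsler foliation} if every geodesic that is orthogonal to a leaf at one instant is orthogonal to the leaves at all instants.

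\begin{lemma}\label{embedded}
A leaf of a smooth singular foliation that is closed in $M$ is embedded.
\end{lemma}
\begin{proof}
This is proved in \S\ref{proof-embedded}.
\end{proof}

\section{A residue criterion for constant rank}\label{sec-residue}

This section is about matrices only. Its motivation is that, in a singular Riemannian foliation, the mean curvature of the regular leaves blows up near a singular leaf at a rate governed by the drop in dimension; see \cite{AR}. The division of columns by $t-r$ in the proof is a standard device for self-adjoint families of Jacobi fields; see \cite{Wi} and \cite[Lemma 1.7.1]{GW}.

Let $O\subset\RR^m$ be open and connected, let $I$ be an open interval, and let $r\in I$. A dot denotes the derivative in $t\in I$. We call a scalar or matrix function on $O\times(I\setminus\{r\})$ \emph{tame} if its product with some power of $t-r$ extends analytically to $O\times I$. Sums and products of tame functions are tame.

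\begin{proposition}\label{criterion}
Let $A$, $D$, $G$ be analytic matrix functions of $(x,t)\in O\times I$, of sizes $n\times m$, $k\times n$, $n\times n$, with $G$ symmetric and positive definite. Assume that
\begin{enumerate}[(i)]
\item for $t\ne r$, the matrix $A$ is injective, $\im A=\ker D$, and $\Gamma=DGD^T$ does not depend on $x$;
\item for $t\neq r$, we have $\dot A=KA$ with $K$ tame;
\item for $t=r$, if $Av=0$ and $\dot Av\in\im A$, then $v=0$.
\end{enumerate}
Then $\nu(x)=\dim\ker A(x,r)$ is constant on $O$.
\end{proposition}

\begin{proof}
Put $g=G^{-1}$ and $\Delta=\det(A^TgA)$. We first show that
\begin{equation}\label{residue}
\Res_{t=r}\frac{\dot\Delta(x,t)}{\Delta(x,t)}=2\nu(x).
\end{equation}
Fix $x$. A change of basis in $\RR^m$ multiplies $\Delta$ by a constant, so we may assume that the first $\nu(x)$ basis vectors span $\ker A(x,r)$. Dividing the corresponding columns of $A$ by $t-r$ gives an analytic matrix $\hat A(t)$, and $\hat A(r)$ is injective by (iii). Hence $\Delta=(t-r)^{2\nu(x)}\det(\hat A^Tg\hat A)$ vanishes at $r$ to order exactly $2\nu(x)$. This proves \eqref{residue}.

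Next we show that $\dot\Delta/\Delta$ is tame. For $t\ne r$, the $g$-orthogonal projection onto $\im A=\ker D$ can be written in two ways:
\[
\Pi=A(A^TgA)^{-1}A^Tg=\mathrm{Id}-GD^T\Gamma^{-1}D .
\]
Indeed, $D$ has rank $n-m=k$, so $\Gamma$ is invertible, and $\im(GD^T)$ is the $g$-orthogonal complement of $\ker D$. Since $\Gamma$ is an analytic function of $t$ alone, $\Gamma^{-1}$ is tame by Cramer's rule. So the second expression shows that $\Pi$ is tame. The first expression and (ii) give
\[
\frac{\dot\Delta}{\Delta}=\tr\big[(A^TgA)^{-1}(2A^Tg\dot A+A^T\dot gA)\big]=\tr\big[\Pi\,(2K+G\dot g)\big],
\]
which is therefore tame.

Write $\dot\Delta/\Delta=(t-r)^{-N-1}a(x,t)$, with $N\geq0$ and $a$ analytic on $O\times I$. By \eqref{residue}, the integer $2\nu(x)=\frac1{N!}\,\partial_t^Na(x,r)$ is continuous in $x$, hence constant.
\end{proof}

\begin{remark}
The independence of $\Gamma$ from $x$ is the hypothesis that a Finsler submersion will provide, and it cannot be dropped. The matrices $A=(t-r,\,x)^T$, $D=(-x,\,t-r)$ and $G=\mathrm{Id}$ satisfy all the other hypotheses. Here the poles $t=r\pm ix$ of $\dot\Delta/\Delta$ move with $x$, and the rank of $A(x,r)$ drops at $x=0$.
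\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

From now on the hypotheses of Theorem \ref{main} are in force and all charts are analytic. Let $M_0$ be the open set of regular points. It is dense, because $M$ is connected and $\Omega$ is analytic and nonzero on $U$. We prove items (a) and (b) in the first subsection and item (c) in the second.

\subsection{Equifocality}

We begin with item (a). The only obstacle to analytic continuation is that $H$ need not be analytic at the zero section. Homogeneity removes it, provided that $\beta$ and $-\beta$ are treated together.

\begin{lemma}\label{regular}
The set $M_0$ is a union of fibers, and $\pi:M_0\to\pi(M_0)$ is a Finsler submersion for some Finsler metric on $\pi(M_0)$.
\end{lemma}

\begin{proof}
We claim that at every regular point $y$,
\begin{equation}\label{identity}
dh_\beta\wedge\Omega=0\qquad\text{for all }\beta\ne0 .
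\end{equation}
This says that for each nonzero $\beta\in T^*_{\pi(y)}B$, the function $H(d\pi^*\beta)$ on the fiber has zero derivative at $y$. In particular it does not depend on the charts.

Let $Z$ be the open set of points having a neighborhood in which \eqref{identity} holds at all regular points. Two submersions with the same fibers differ locally by a diffeomorphism of their targets. So $\pi$ is a Finsler submersion near each point of $U$, and $U\subset Z$ by \eqref{submersion}. Let $W$ be a coordinate ball that $\pi$ maps into a chart of $B$. As $M$ is connected, it suffices to show that if $W$ meets $Z$, then $W\subset Z$.

Join a regular point of $W\cap Z$ to an arbitrary regular point of $W$ by a straight segment $y(s)$, $0\le s\le1$, and fix $\beta\ne0$. The analytic curve $D(y(s))^T\beta$ is nonzero at both ends. Factoring out its finitely many zeros, we write
\[
D(y(s))^T\beta=f(s)\,u(s),
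\]
where $f$ is a real polynomial and $u$ is analytic and nowhere zero on $[0,1]$. For $\varepsilon=\pm1$, the expression
\[
\Theta_\varepsilon(s)=\big(f^2H_y(y,\varepsilon u)+\varepsilon f\,S_\beta\, H_p(y,\varepsilon u)\big)\wedge\Omega,
\]
evaluated at $y=y(s)$, is analytic on $[0,1]$. Where $f(s)\ne0$, put $\delta=\varepsilon\sgn f(s)$. Then $D^T(\delta\beta)=|f|\,\varepsilon u$, so \eqref{dh} and homogeneity give $\Theta_\varepsilon(s)=dh_{\delta\beta}\wedge\Omega$. Therefore both $\Theta_{1}$ and $\Theta_{-1}$ vanish near $s=0$, and hence on $[0,1]$. Taking $s=1$ and $\varepsilon=\sgn f(1)$ yields \eqref{identity} at $y(1)$. This proves the claim.

Now let $q\in\pi^{-1}(c)$ be regular, and consider the closed set
\[
C=\{y\in\pi^{-1}(c):H(d\pi_y^*\beta)=H(d\pi_q^*\beta)\text{ for all }\beta\in T_c^*B\}.
\]
For $y\in C$ the map $d\pi_y^*$ is injective, so $C\subset M_0$. By \eqref{identity}, $C$ is then open in the fiber. The fiber is connected, so $C=\pi^{-1}(c)$. Thus $\pi^{-1}(c)\subset M_0$ and $H(d\pi^*_y\beta)$ depends only on $\beta$. The lemma follows from \S\ref{sec-submersions}.
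\end{proof}

For item (b), fix a regular fiber $L$ and a unit basic field $\xi_x=\Leg^{-1}(d\pi_x^*\alpha)$ along it. The map
\[
\lambda(x,t)=\Leg(\dot\gamma_{\xi_x}(t))=\Phi_t(d\pi_x^*\alpha)
\]
is analytic on $L\times\RR$, and its base point is $\eta^t_\xi(x)$.

\begin{lemma}\label{geodesics}
The analytic curve $b(t)=\pi(\eta_\xi^t(x))$ does not depend on $x\in L$. For $t$ outside a closed discrete subset of $\RR$, the fiber over $b(t)$ is regular and
\begin{equation}\label{conormal}
\lambda(x,t)=d\pi^*\beta(t),\qquad\text{where }\beta(t)=\tilde\Leg(\dot b(t)).
\end{equation}
In particular, $\gamma_{\xi_x}$ is orthogonal to the fiber at those instants.
\end{lemma}

\begin{proof}
By Lemmas \ref{regular} and \ref{lift}, any two of the analytic curves $\pi\circ\gamma_{\xi_x}$ agree near $t=0$. Hence they agree on $\RR$. Along $\gamma_{\xi_x}$, the form $\Omega$ is analytic and nonzero at $t=0$, so its zeros are isolated. They do not depend on $x$, since $M_0$ is a union of fibers. By Lemma \ref{lift}, the analytic equation $\lambda(x,t)\wedge\Omega=0$ holds near $t=0$, and so for all $t$. Thus $\lambda(x,t)\in\im d\pi^*$ at the regular instants, and \eqref{beta} gives \eqref{conormal}.
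\end{proof}

\begin{lemma}\label{rank}
For every $r\in\RR$, the differential $d\eta_\xi^r$ has constant rank on $L$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. As $L$ is connected, it is enough to work near a point $x_0\in L$. Choose charts around $x_0$, $\eta^r_\xi(x_0)$ and $b(r)$. Choose a connected neighborhood $O\times I$ of $(x_0,r)$ on which these charts apply, with $I$ so small that $b(t)$ is a regular value and \eqref{conormal} holds for all $t\in I\setminus\{r\}$. Write $\lambda(x,t)=(y,p)$ and consider the analytic matrices
\[
A=\frac{\partial y}{\partial x},\qquad P=\frac{\partial p}{\partial x},\qquad D=D(y),\qquad G=H_{pp}(y,p).
\]
The matrix $A$ represents $d\eta_\xi^t$. The map $\lambda(\cdot,t)$ is an immersion, because $x\mapsto d\pi_x^*\alpha$ is one and $\Phi_t$ is a diffeomorphism. Hence
\begin{equation}\label{immersion}
\ker A\cap\ker P=0 .
\end{equation}
Differentiating $\pi(y)=b(t)$, $\dot y=H_p$ and \eqref{conormal} with respect to $x$, we get
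\begin{equation}\label{linearized}
DA=0,\qquad \dot A=H_{py}A+GP,\qquad P=S_{\beta(t)}A ,
\end{equation}
the last equation for $t\ne r$. Let us verify the hypotheses of Proposition \ref{criterion}.

(i) Let $t\ne r$. By \eqref{linearized} we have $\ker A\subset\ker P$, so $A$ is injective by \eqref{immersion}. Since $DA=0$ and $D$ has rank $k$, it follows that $\im A=\ker D$. By \eqref{derivatives}, $\Gamma=DGD^T=\tilde H_{\beta\beta}(b(t),\beta(t))$ does not depend on $x$.

(ii) For $t\neq r$ we have $\dot A=KA$ with $K=H_{py}+GS_{\beta(t)}$. Euler's identity gives $\Gamma\beta=\tilde H_\beta=\dot b$. So $\beta=\Gamma^{-1}\dot b$ is tame by Cramer's rule, and therefore $K$ is tame.

(iii) The matrix $A^TP=A^TS_{\beta(t)}A$ is symmetric for $t\ne r$, so $A^TP$ is also symmetric at $t=r$. Suppose that $Av=0$ and $\dot Av=Aw$ at $t=r$. Then $GPv=Aw$ by \eqref{linearized}, and
\[
(Pv)^TG(Pv)=v^TP^TAw=v^TA^TPw=0 .
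\]
Hence $Pv=0$, and $v=0$ by \eqref{immersion}.

By Proposition \ref{criterion}, the rank of $A(x,r)$ is constant on $O$.
\end{proof}

Lemmas \ref{regular}, \ref{geodesics} and \ref{rank} prove items (a) and (b).

\subsection{Finslerian character}

Let $\NN$ be the set of unit vectors orthogonal to regular fibers, and let $\overline\NN$ be its closure in $TM$. If $v\in\NN$, then Lemma \ref{geodesics} gives $\dot\gamma_v(t)\in\NN$ for a dense set of instants $t$. By continuity, \emph{$\overline\NN$ is invariant under the geodesic flow}. Item (c) will follow once we identify $\overline\NN$ with the set of all unit vectors orthogonal to the leaves.

\begin{lemma}\label{shortest}
Let $Q$ be any fiber and let $z\notin Q$ be a regular point. If a unit speed geodesic $\sigma:[0,\ell]\to M$ realizes $d_F(Q,z)$, then $\dot\sigma(0)\in\overline\NN$.
\end{lemma}

\begin{proof}
Let $L$ be the fiber through $z$, and put $\ell'=d_F(\sigma(0),L)\le\ell$. The final velocity of a unit speed geodesic realizing this distance is orthogonal to $L$, so it extends to a unit basic field $\xi$. The set $\eta_\xi^{-\ell'}(L)$ contains $\sigma(0)$, so it lies in $Q$ by Lemma \ref{geodesics}. Thus $\gamma_{\xi_z}|_{[-\ell',0]}$ runs from $Q$ to $z$, which gives $\ell\le\ell'$. It follows that $\sigma$ itself realizes $d_F(\sigma(0),L)$. Hence $\dot\sigma(\ell)\in\NN$, and $\dot\sigma(0)\in\overline\NN$ by invariance.
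\end{proof}

\begin{lemma}\label{closure}
If $\F_\pi$ is a smooth singular foliation, then a unit vector $v\in T_qM$ lies in $\overline\NN$ if and only if it is orthogonal to the leaf $Q$ through $q$.
\end{lemma}

\begin{proof}
Let $v=\lim v_j$ with $v_j\in\NN$. Extend a given vector of $T_qQ$ to a vector field $X$ tangent to the leaves. Then $\Leg(v)(X)=\lim\Leg(v_j)(X)=0$, so $v$ is orthogonal to $Q$.

Conversely, let $v$ be orthogonal to $Q$. The fiber $Q$ is closed, hence embedded by Lemma \ref{embedded}. So near $q$ there is a smooth function $\varphi$ that vanishes on $Q$ and has $d\varphi_q=\Leg(v)$. In particular $d\varphi_q(v)=1$. As $M_0$ is dense, we can choose regular points $z_j\to q$ so close to $\gamma_v(1/j)$ that
\[
j\,\varphi(z_j)\to1\qquad\text{and}\qquad\limsup_{j\to\infty}\, j\,d_F(q,z_j)\le1 .
\]
Then $z_j\notin Q$ for large $j$. Let $\sigma_j:[0,\ell_j]\to M$ be a unit speed geodesic realizing $d_F(Q,z_j)$. Since $\ell_j\le d_F(q,z_j)\to0$, the points $\sigma_j(0)$ tend to $q$. After passing to a subsequence, $\dot\sigma_j(0)$ tends to a unit vector $w\in T_qM$, and $w\in\overline\NN$ by Lemma \ref{shortest}. Using $\varphi(\sigma_j(0))=0$, we find
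\[
\Leg(v)(w)=d\varphi_q(w)=\lim_{j\to\infty}\frac1{\ell_j}\int_0^{\ell_j}d\varphi(\dot\sigma_j)\,dt=\lim_{j\to\infty}\frac{\varphi(z_j)}{\ell_j}\ge1 .
\]
By \eqref{fundamental}, $v=w\in\overline\NN$.
\end{proof}

Since $\overline\NN$ is invariant under the geodesic flow, Lemma \ref{closure} proves item (c). This completes the proof of Theorem \ref{main}.

\section{On horizontal lifts and closed leaves}\label{sec-appendix}

\subsection{Proof of Lemma \ref{lift}}\label{proof-lift}
Let $(b(t),\beta(t))$ be the solution of Hamilton's equations for $\tilde H$ that starts at $\tilde\Leg(d\pi(v))$. Let $y(t)$ be the solution of $\dot y=H_p(y,D(y)^T\beta(t))$ that starts at the base point of $v$. By \eqref{derivatives}, both $\pi(y(t))$ and $b(t)$ solve $\dot z=\tilde H_\beta(z,\beta(t))$, so they coincide. Differentiating \eqref{submersion} in $y$ and using \eqref{dh}, we obtain $H_y+S_\beta H_p=D^T\tilde H_b$. Hence $p(t)=D(y(t))^T\beta(t)$ satisfies
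\[
\dot p=S_\beta\,\dot y+D^T\dot\beta=S_\beta H_p-D^T\tilde H_b=-H_y .
\]
So $(y,p)$ solves Hamilton's equations for $H$, and it starts at $\Leg(v)$ by \eqref{beta}. Therefore $y=\gamma_v$. This geodesic projects to $b$, and it is orthogonal to the fibers because $p\in\im D^T$. \qed

\subsection{Proof of Lemma \ref{embedded}}\label{proof-embedded}
Cover the closed leaf $Q$ by countably many compact sets, each contained in an open piece of $Q$ that is embedded in $M$. By Baire's theorem, one of them has nonempty interior in $Q$ for the topology induced from $M$. So $Q$ is embedded near some point. The local flows of vector fields tangent to the leaves are local diffeomorphisms of $M$ that preserve $Q$. These fields span the tangent spaces of the connected manifold $Q$, so compositions of their flows carry that point to any other point of $Q$. Hence $Q$ is embedded everywhere. \qed

\end{document}
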